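\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CD}{{}^{C}\!D_{0+}^{\alpha}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Asymptotic Stability in Critical Cases\\
for Fractional Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrium of a Caputo equation of order $\alpha\in(0,1)$ is known to be
asymptotically stable when the eigenvalues of its linearization satisfy
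$|\arg\lambda|>\frac{\alpha\pi}{2}$. We extend this theorem by admitting any
number of nonzero semisimple eigenvalues with
$|\arg\lambda|=\frac{\alpha\pi}{2}$, resonant or not. The equilibrium is
asymptotically stable, with an explicit decay rate, if an associated homogeneous
ordinary differential equation of degree $m$ is asymptotically stable and
$(1-\alpha)(m-1)<2$. This bound is sharp. For one critical pair, the first
nonzero Lyapunov coefficient $l_k$ decides stability for all systems if and only
if $k<\frac{1}{1-\alpha}$. For larger $k$ and a generic quadratic part we give
the criterion that replaces Lyapunov's, including the exact constant at
$k=\frac1{1-\alpha}$.
\end{abstract}

\section{Introduction}
Equations of fractional order describe processes that depend on their whole
past, and a basic question about an equilibrium of such a process is whether it
is stable. For ordinary differential equations, Lyapunov \cite{Lyapunov} treated
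this question in two stages:

$\bullet$ Noncritical cases: The eigenvalues of the linearization decide
stability, whatever the nonlinear terms are.

$\bullet$ Critical cases: Some eigenvalues lie on the boundary of the stability
region, and the nonlinear terms decide. For one imaginary pair the answer is the
sign of the first nonzero member of a sequence $l_1,l_2,\dots$, the Lyapunov
coefficients.

This paper concerns the second stage for the equation of order $\alpha\in(0,1)$
\begin{equation}\label{eq}
\CD x(t)=Ax(t)+f(x(t)),\qquad x(0)=x_0,
\end{equation}
where $A\in\R^{d\times d}$ and $f:\R^d\to\R^d$ is locally Lipschitz with
$f(x)=o(|x|)$. The first stage is due to Cong, Doan, Siegmund and Tuan. Assuming
that the Lipschitz constant of $f$ on small balls tends to zero, they proved that
the trivial solution is asymptotically stable if the spectrum of $A$ lies in
$\{\lambda\ne0:|\arg\lambda|>\frac{\alpha\pi}2\}$ \cite{CDST16}, and unstable if
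it meets $\{\lambda\neq0:|\arg\lambda|<\frac{\alpha\pi}2\}$ \cite{CDST17}. Cong,
Tuan and Trinh \cite{CTT} added the optimal decay rate $t^{-\alpha}$. We work
under the weaker spectral hypothesis
\begin{itemize}
\item[(H)] $A$ is invertible, its eigenvalues satisfy
$|\arg\lambda|\ge\frac{\alpha\pi}2$, and the \emph{critical} ones, those with
$|\arg\lambda|=\frac{\alpha\pi}2$, are semisimple.
\end{itemize}
For invertible $A$ this says that the linearization is stable, though perhaps
not asymptotically stable \cite{Matignon}.

A finite algebraic computation attaches to \eqref{eq} a homogeneous polynomial
vector field $G$ of some degree $m$. Theorem~\ref{thmA} transfers asymptotic
stability from $z'=G(z)$ to \eqref{eq} when $(1-\alpha)(m-1)<2$. This covers the
generic degree $m=3$ for every $\alpha$.

The classical theory suggests that no restriction on $m$ should be needed. This
is false, and Theorem~\ref{thmB} shows what happens instead for one critical
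pair. Informally, an oscillation of squared amplitude $\rho$ shifts the mean of
the solution, and the equation remembers that shift. As a result, $\rho$ follows
the law $\rho'\approx\rho\,(l_k\rho^k+cD^\alpha\rho)$ with an explicit constant
$c$. If $c>0$, the last term acts as an additional positive Lyapunov coefficient
with the index
\[
\kappa:=\frac1{1-\alpha}.
\]
For example, the planar equation $\CD u=e^{i\alpha\pi/2}u+|u|^2$, $u\in\C$, has
$l_1=0$ and $l_2<0$ for all $\alpha\in(0,1)$, but its trivial solution is stable
only for $\alpha\ge\frac12$. Related work and the cases left open are discussed
in Remarks~\ref{discussion} and~\ref{open}.

Section 2 contains background material and estimates for Mittag-Leffler matrix
functions under (H). The two theorems are stated and proved in Section 3. In
Section 4 we treat the example above, show that the bound on $m$ is sharp, and
give an explicit test for several critical pairs.

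We use Euclidean norms $|\cdot|$ and write $(u*v)(t)=\int_0^tu(s)v(t-s)\,ds$.
Functions on $[0,\infty)$ are extended by zero to negative times. Complex powers
are principal values, and $0^\alpha=0$. The letter $C$ denotes constants that do
not depend on the solution or on time; further dependence is shown by a
subscript.

\section{Preliminaries}
A solution of \eqref{eq} is a continuous function with
\[
x(t)=x_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}
\big(Ax(s)+f(x(s))\big)\,ds .
\]
It is unique and can be continued as long as it stays bounded. On a fixed
interval $[0,L]$ it satisfies $|x|\le C_L|x_0|$ if $x_0$ is small. With
$E_{\alpha,\beta}(A)=\sum_{j\ge0}A^j/\Gamma(\alpha j+\beta)$ and
$E_\alpha=E_{\alpha,1}$, it obeys the variation of constants formula
\begin{equation}\label{voc}
x(t)=E_\alpha(t^\alpha A)x_0+
\int_0^ts^{\alpha-1}E_{\alpha,\alpha}(s^\alpha A)f(x(t-s))\,ds .
\end{equation}
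See \cite{Diethelm,Kilbas} for these facts.

\begin{definition}
The trivial solution is \emph{stable} if solutions with small $x_0$ are global
and $\sup_{t\ge0}|x(t)|\to0$ as $x_0\to0$. Otherwise it is \emph{unstable}. It is
\emph{asymptotically stable} if it is stable and $x(t)\to0$ as $t\to\infty$ for
all small $x_0$.
\end{definition}

From now on (H) is assumed. List the critical eigenvalues in the upper half
plane, with multiplicity, as $\lambda_j=(i\omega_j)^\alpha$, $\omega_j>0$,
$j=1,\dots,n$. Choose right eigenvectors $q_j$ and left eigenvectors $p_j$ with
$p_jq_l=\delta_{jl}$; then $p_j\bar q_l=0$. Put
$\mu_j=\alpha\lambda_j/(i\omega_j)$ and, for $z\in\C^n$ and $x\in\R^d$,
\[
Qz=\sum_j(z_jq_j+\bar z_j\bar q_j),\quad Px=(p_jx)_j,\quad
Rx=(p_jx/\mu_j)_j,\quad \Lambda z=(i\omega_jz_j)_j .
\]
We measure memory with the decreasing integrable weight
\[
w(s)=\frac{\alpha}{\Gamma(1-\alpha)}\min(s^{\alpha-1},s^{-1-\alpha}).
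\]
Its tail $\int_t^\infty w$ is comparable to $(1+t)^{-\alpha}$. For $\tau\ge1$ and
$a>0$,
\begin{equation}\label{w}
\begin{gathered}
w*w\le Cw,\qquad \big(w*(\tau+\cdot)^{-\alpha}\big)(t)\le C(\tau+t)^{-\alpha},\\
\int_0^\infty w(s)\min(1,as)\,ds\le Ca^\alpha ,
\end{gathered}
\end{equation}
as one sees by splitting the integrals at $t/2$, $(\tau+t)/2$ and $1/a$.

\begin{proposition}\label{kernels}
Define real matrix functions $K$ and $S$ by
\[
t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha A)=Qe^{t\Lambda}R+K(t),\qquad
E_\alpha(t^\alpha A)=\alpha^{-1}Qe^{t\Lambda}P+S(t),
\]
and let $\widehat K$ be the Laplace transform of $K$.
\begin{itemize}
\item[(i)] We have $|K|\le Cw$, $|S(t)|\le C(1+t)^{-\alpha}$ and
$|S'(t)|\le Ct^{-1-\alpha}$. As $t\to\infty$,
\[
K(t)/w(t)\to A^{-2},\qquad t^\alpha S(t)\to-A^{-1}/\Gamma(1-\alpha).
\]
\item[(ii)] If $u:[0,t]\to\C^d$ and $\nu:[0,t]\to\R$ are $C^1$ and
$|\nu|\ge\nu_0>0$, then
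\[
|(K*u)(t)-\widehat K(i\nu(t))u(t)|\le
C_{\nu_0}\Big(\big(w*(|u'-i\nu u|+|\nu'u|)\big)(t)
+\frac{|u(0)|}{(1+t)^{1+\alpha}}\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $\theta\in(\frac\pi2,\pi)$ with $\alpha\theta<|\arg\lambda|$ for all
noncritical eigenvalues. Let $\mathcal C$ consist of the rays
$\arg\zeta=\pm\theta$, oriented upwards. The two Mittag-Leffler expressions have
the Laplace transforms $(\zeta^\alpha-A)^{-1}$ and
$\zeta^{\alpha-1}(\zeta^\alpha-A)^{-1}$. Moving the inversion contour to
$\mathcal C$ crosses only the simple poles $\pm i\omega_j$, whose residues give
the terms with $e^{t\Lambda}$. Hence
\[
K(t)=\frac1{2\pi i}\int_{\mathcal C}e^{\zeta t}\Phi(\zeta)\,d\zeta,\qquad
S(t)=\frac1{2\pi i}\int_{\mathcal C}
e^{\zeta t}\zeta^{\alpha-1}(\zeta^\alpha-A)^{-1}d\zeta,
\]
where $\Phi(\zeta)=(\zeta^\alpha-A)^{-1}+(1-\zeta)^{-1}A^{-1}$. The added term
contributes nothing, being holomorphic to the left of $\mathcal C$. On
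$\mathcal C$ we have $|\Phi|\le C\min(|\zeta|^\alpha,|\zeta|^{-\alpha})$, so
\begin{equation}\label{Phi}
\int_{\mathcal C}|e^{\zeta t}\Phi(\zeta)|\,|d\zeta|\le Cw(t).
\end{equation}
The bounds on $S$ and $S'$ hold because $(\zeta^\alpha-A)^{-1}$ is bounded on
$\mathcal C$ and $S$ is continuous at $0$. For the limits, note that
$\zeta^{-\alpha}\Phi(\zeta)\to-A^{-2}$ as $\zeta\to0$. Replace $\zeta$ by
$\zeta/t$, and use dominated convergence and Hankel's formula
$\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{\gamma}d\zeta=1/\Gamma(-\gamma)$,
$\gamma>-1$.

(ii) For $\zeta\in\mathcal C$ we have
$|i\nu-\zeta|\ge(1+|\zeta|)/C_{\nu_0}$ and
\[
\frac{d}{ds}\,\frac{e^{\zeta(t-s)}u(s)}{i\nu(s)-\zeta}
=e^{\zeta(t-s)}\Big(u+\frac{u'-i\nu u}{i\nu-\zeta}
-\frac{i\nu'u}{(i\nu-\zeta)^2}\Big).
\]
Multiply by $\Phi(\zeta)/(2\pi i)$ and integrate over $s\in[0,t]$ and
$\zeta\in\mathcal C$. The boundary term at $s=t$ is $\widehat K(i\nu(t))u(t)$,
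and the one at $s=0$ is $O(|u(0)|(1+t)^{-1-\alpha})$. On the right, the first
term gives $K*u$ and the other two are bounded by means of \eqref{Phi}.
\end{proof}

\section{Asymptotic Stability in Critical Cases}
Polynomials on $\C^n$ are understood as polynomials in $z$ and $\bar z$. The
\emph{frequency} of a monomial $z^a\bar z^{a'}$ is $(a-a')\cdot\omega$, where
$\omega=(\omega_1,\dots,\omega_n)$. We write $X_\nu$ for the part of a polynomial
$X$ with frequency $\nu$.

\begin{definition}\label{nf}
Let $f\in C^m$, $m\ge3$. A \emph{normal form of order $m$} of \eqref{eq} consists
of three polynomial maps:
\begin{itemize}
\item $X:\C^n\to\R^d$ with $X(z)=Qz+O(|z|^2)$;
\item $\Omega:\C^n\to\R^n$ of frequency $0$, such that $\Omega(0)=\omega$ and
$a\cdot\Omega\equiv0$ whenever $a\in\Z^n$ and $a\cdot\omega=0$;
\item $G:\C^n\to\C^n$, homogeneous of degree $m$, with $G_j$ of frequency
$\omega_j$.
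\end{itemize}
With the notation $\nu[z]:=a\cdot\Omega(z)$ for $\nu=a\cdot\omega$, and
$\mu G:=(\mu_jG_j)_j$, they are required to satisfy
\begin{equation}\label{hb}
\sum_\nu(i\nu[z])^\alpha X_\nu(z)+Q\mu G(z)=AX(z)+f(X(z))+o(|z|^m).
\end{equation}
\end{definition}

Equation \eqref{hb} is solved degree by degree. The new terms of $X_\nu$ satisfy
a linear system with matrix $(i\nu)^\alpha-A$, which is singular only for
$\nu=\pm\omega_j$. The first obstruction that is not absorbed into $\Omega$
defines $G$. In particular, a normal form of order $3$ with $\Omega\equiv\omega$
exists whenever no $\omega_j$ is the sum of two (possibly equal) others.

Part (i) of our main theorem is in essence the result of \cite{CDST16,CTT}. Part
(ii) is the extension.

\begin{theorem}[Asymptotic Stability with Critical Eigenvalues]\label{thmA}
Assume (H). In each of the following cases the trivial solution of \eqref{eq} is
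asymptotically stable, and the stated bound holds for all small $x_0\ne0$ and all
$t\ge0$.
\begin{itemize}
\item[(i)] There are no critical eigenvalues. Then
$|x(t)|\le C|x_0|(1+t)^{-\alpha}$.
\item[(ii)] The function $f$ is $C^m$, there is a normal form of order $m$ for
which the zero solution of $z'=G(z)$ is asymptotically stable, and
\begin{equation}\label{threshold}
(1-\alpha)(m-1)<2 .
\end{equation}
Then $|x(t)|\le C\big(|x_0|^{-1/\alpha}+t\big)^{-\alpha/(m-1)}$.
\end{itemize}
\end{theorem}

The degree $m$ in (ii) is necessarily odd, since for even $m$ the map
$z\mapsto-z$ reverses time. For every odd $m$ and every $\alpha$ violating
\eqref{threshold}, the conclusion can fail; see Lemma~\ref{example}.

For $n=1$ we drop the index $j$, write $\rho=|z|^2$, normalize $pX_\omega=z$, and
put $\Omega=\omega+\omega^{(1)}\rho+\omega^{(2)}\rho^2+\cdots$. Inserting
$G=\frac12l_k\rho^kz$, we find that the $p$-component of the terms $\rho^kz$ in
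\eqref{hb} prescribes the complex number $\mu(i\omega^{(k)}+\frac12l_k)$. This
determines the real numbers $\omega^{(k)}$ and $l_k$, and if $l_k=0$ the
computation continues. We call $l_1,l_2,\dots$ the \emph{Lyapunov coefficients}.
With $B=D^2f(0)$, extended complex bilinearly, define
\begin{equation}\label{c}
\beta(v)=2\Re\frac{pB(q,v)}{\mu}\quad(v\in\R^d),\qquad
c=-\beta\big(A^{-2}B(q,\bar q)\big),
\end{equation}
and, if $c>0$,
\[
l_*=\frac{(1-\alpha)^2}{\alpha}
\Big(\frac{\alpha c}{\Gamma(2-\alpha)}\Big)^{\kappa}.
\]

\begin{theorem}[Stability Criterion for One Critical Pair]\label{thmB}
Assume (H) with $n=1$. Let $k\ge1$, $f\in C^{2k+1}$ and $l_1=\dots=l_{k-1}=0$.
Suppose that $k<\kappa$ or $c\ne0$, and set
\[
\ell=\begin{cases}
l_k&\text{if $k<\kappa$ or $c<0$},\\
l_k+l_*&\text{if $k=\kappa$ and $c>0$},\\
l_*&\text{if $k>\kappa$ and $c>0$}.
\end{cases}
\]
The trivial solution of \eqref{eq} is asymptotically stable if $\ell<0$ and
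unstable if $\ell>0$.
\end{theorem}

The proofs rest on two preparations:
\begin{itemize}
\item Reduction to the critical modes: We write a small solution as $X(z)+r$,
where $z$ solves a perturbed ordinary differential equation, and we identify the
leading memory term in $r$.
\item Growth of the amplitude over one period: For $n=1$ we obtain a scalar
estimate for $\rho=|z|^2$. Its error is controlled by the same weight $w$ that
appears in the memory term, which makes comparison arguments possible.
\end{itemize}

\subsection{Reduction to the critical modes}
Fix a normal form of order $m$, and let $i\Omega z$ denote the vector field
$(i\Omega_j(z)z_j)_j$. Differentiation along this field multiplies a polynomial
of frequency $\nu$ by $i\nu[z]$. In particular it annihilates polynomials of
frequency $0$, such as $\Omega$.

Let $F$ be the Taylor polynomial of $f\circ X$ of degree $m$, let $b=F_0$, and
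put
\[
W(z)=\sum_\nu\widehat K(i\nu[z])F_\nu(z),\qquad Y(z)=P\big(X(z)-W(z)\big).
\]
Here
\begin{equation}\label{Khat}
\widehat K(s)=(s^\alpha-A)^{-1}-\sum_j\Big(\frac{q_jp_j}{\mu_j(s-i\omega_j)}
+\frac{\bar q_j\bar p_j}{\bar\mu_j(s+i\omega_j)}\Big)
\end{equation}
has removable singularities at $\pm i\omega_j$, and $0[z]\equiv0$. So $W$ is
smooth near $0$, real and $O(|z|^2)$, and $Y(z)=z+O(|z|^2)$ is a local
diffeomorphism.

\begin{lemma}\label{Y}
Up to errors $O(|z|^{m+1})$,
\[
X=QY+W,\qquad DY\,(i\Omega z+G)=\Lambda Y+RF .
\]
\end{lemma}

\begin{proof}
We compute modulo $O(|z|^{m+1})$. Fix $\nu$ and let $s=i\nu[z]$. The Taylor terms
of frequency $\nu$ in \eqref{hb} give
\[
F_\nu=(s^\alpha-A)X_\nu+(Q\mu G)_\nu .
\]
Let $\Pi$ be the spectral projection of $A$ belonging to the noncritical
eigenvalues, so that $\Pi=I-QP$ on $\R^d$. By \eqref{Khat},
$\Pi\widehat K(s)F_\nu=\Pi X_\nu$. Summing over $\nu$ proves the first identity.

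Next put $Y_{j,\nu}=p_j(X_\nu-\widehat K(s)F_\nu)$ and
$\psi_j(s)=(s-i\omega_j)/(s^\alpha-\lambda_j)$, so that
$\psi_j(i\omega_j)=1/\mu_j$. By \eqref{Khat},
$(s-i\omega_j)p_j\widehat K(s)=(\psi_j(s)-1/\mu_j)p_j$. Therefore
\[
(s-i\omega_j)Y_{j,\nu}=p_jF_\nu/\mu_j-\mu_j\psi_j(s)(G_j)_\nu .
\]
The last term is present only for $\nu=\omega_j$, and then
$\mu_j\psi_j(s)=1+O(|z|)$. The derivative of $Y_{j,\nu}$ along $i\Omega z$ is
$sY_{j,\nu}$. Summation over $\nu$ thus gives
$DY\,i\Omega z-\Lambda Y=RF-G$. Finally, $DY\,G=G$ to the stated order.
\end{proof}

Throughout the rest of the paper, $h(t):=|x_0|(1+t)^{-\alpha}$.

\begin{proposition}\label{reduction}
There is $\eps_0>0$ such that every solution with $|x|\le\eps\le\eps_0$ on an
interval $[0,t_1]$ can be written there as $x=X(z)+r$. The function $z$ is $C^1$,
does not depend on $\eps$ or $t_1$, and has $z(0)=\alpha^{-1}Px_0+O(|x_0|^2)$.
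With
\[
U=|z|^{m-1}+|r|,\qquad
\cE(t)=\int_0^\infty K(s)\big[b(z(t-s))-b(z(t))\big]ds,
\]
the following hold on $[0,t_1]$:
\begin{gather}
|z|+|r|\le C\eps,\qquad \max|x|\le C(|x_0|+\max|z|),\label{size}\\
z'=i\Omega z+G(z)+RB(Qz+\tfrac12r,r)
+O\big((|z|+|r|)^2|r|\big)+o(|z|^m),\label{zeq}\\
|r-Sx_0-\cE|\le C\eps\,(w*U+|z|^{m-1}+h).\label{req}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{voc},
\begin{equation}\label{split}
x=Qy+Sx_0+K*f(x),\qquad y'=\Lambda y+Rf(x),\quad y(0)=\alpha^{-1}Px_0 .
\end{equation}
Since $K$ is integrable, $|y|\le C\eps$. So we may define $z=Y^{-1}(y)$ and
$r=x-X(z)$, and \eqref{size} follows from \eqref{split}. Lemma~\ref{Y} gives
\[
z'=i\Omega z+G(z)+DY(z)^{-1}R\big(f(x)-F(z)\big)+O(|z|^{m+1}),
\]
and Taylor's formula gives
\[
f(x)-F(z)=B(Qz+\tfrac12r,r)+O\big((|z|+|r|)^2|r|\big)+o(|z|^m).
\]
This proves \eqref{zeq} and also
\begin{equation}\label{crude}
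|f(x)-F(z)|+|z'-i\Omega z|\le C(|z|+|r|)U\le C\eps U .
\end{equation}
By \eqref{split} and Lemma~\ref{Y},
\begin{align*}
r={}&Sx_0+K*\big(f(x)-F(z)\big)\\
&+\sum_\nu\big(K*F_\nu(z)-\widehat K(i\nu[z])F_\nu(z)\big)+O(|z|^{m+1}).
\end{align*}
The summand with $\nu=0$ is $\cE$. For $\nu\neq0$ apply
Proposition~\ref{kernels}(ii) to $u=F_\nu(z)$ and the frequency $\nu[z]$. Both
$u'-i\nu[z]u$ and $(\nu[z])'$ are $O(|z'-i\Omega z|)$, and $|u(0)|\le C|x_0|^2$.
Now \eqref{crude} yields \eqref{req}.
\end{proof}

\subsection{Growth of the amplitude over one period}
In this subsection $n=1$, $m=2k+1$ and $G=\frac12l_k|z|^{2k}z$. Let
$T=2\pi/\omega$. For a solution as in Proposition~\ref{reduction} put
$\rho=|z|^2$ and
\begin{gather*}
\cM(t)=\int_0^\infty w(s)\big(\rho(t)-\rho(t-s)\big)ds,\qquad
\Delta(t)=\int_0^\infty w(s)\big|\rho(t)-\rho(t-s)\big|ds,\\
N=\rho^k+\Delta+h,\qquad \Theta(t)=\frac{\rho(t)-\rho(t-T)}{T\rho(t)} .
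\end{gather*}

\begin{proposition}\label{key}
Let $|x|\le\eps$ on $[0,t]$.
\begin{itemize}
\item[(i)] If $\eps$ is small, then $|r|\le CN$ and
$|\rho'|\le C\sqrt\rho\,(\sqrt\rho+N)N$ on $[0,t]$, and
\begin{equation}\label{window}
|\rho(t')-\rho(t)|\le C_L\eps^2N(t)\qquad\text{for }\max(0,t-L)\le t'\le t .
\end{equation}
\item[(ii)] Given $H\ge1$ and $\delta>0$, there are $\eps_1>0$ and $t_0\ge T$
with the following property. If $\eps\le\eps_1$, $t\ge t_0$ and
$0<N(t)\le H\sqrt{\rho(t)}$, then $|\rho'|\le C_H\rho(t)N(t)$ on $[t-T,t]$, and at
time $t$
\begin{equation}\label{Theta}
\big|\Theta-l_k\rho^k-c\cM-\beta(Sx_0)\big|
\le\delta(\rho^k+\Delta)+C_H(\eps+t^{-1})h .
\end{equation}
The constant $C_H$ does not depend on $\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We first check that $w*N\le CN$. For $h$ this is in \eqref{w}. For the other
two terms use $w*w\le Cw$ together with
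\begin{align*}
\rho(t-s)^k&\le\rho(t)^k+C|\rho(t)-\rho(t-s)|,\\
|\rho(t-s)-\rho(t-s-s')|&\le|\rho(t)-\rho(t-s)|+|\rho(t)-\rho(t-s-s')|.
\end{align*}
Since $b$ is a polynomial in $\rho$, we have $|\cE|\le C\Delta$, and \eqref{req}
gives $U\le CN+C\eps\,w*U$. Convolving with $w$ and absorbing the last term, we
obtain $w*U\le CN$. Hence
\begin{equation}\label{rN}
U\le CN,\qquad |r-Sx_0-\cE|\le C\eps N .
\end{equation}
By \eqref{crude}, $|\rho'|\le C|z|(|z|+|r|)U$. This gives the bound on $\rho'$. It
also gives \eqref{window}, because $\int_{t'}^tU\le(w*U)(t)/w(L)$.

(ii) Fix $\delta'>0$. By Proposition~\ref{kernels}(i) there is $L\ge2T+2$ such
that $|K(s-a)-w(s)A^{-2}|\le\delta'w(s)$ for $s\ge L$ and $0\le a\le T$. In this
range also $w(s-a)\le Cw(s)$. Let $t\ge L$ and $t'\in[t-T,t]$. Below, $\rho$,
$\cM$, $\Delta$, $N$ and $h$ without argument are evaluated at $t$.

In the integrals defining $\Delta(t')$, $\cE(t')$ and $\cM$, replace all values
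of $\rho$ on $[t-L,t]$ by $\rho(t)$. By \eqref{window} the error is at most
$C_L\eps^2N$, which is at most $\eps N$ for small $\eps$. The linear term of $b$
is $B(q,\bar q)\rho$. We conclude that
\[
N(t')\le CN,\qquad
\cE(t')=-A^{-2}B(q,\bar q)\cM+O(\delta'\Delta+\eps N).
\]
Put $r_*=S(t)x_0-A^{-2}B(q,\bar q)\cM$. By \eqref{rN} and the bound on $S'$,
\[
|r(t')|+|r_*|\le CN\le CH\sqrt\rho,\qquad
|r(t')-r_*|\le C(\delta'\Delta+\eps N+h/t).
\]
Moreover $|z'-i\omega z|\le C\eps(|z|+|r|)$. Gronwall's lemma on $[t-T,t]$
therefore gives $|z(t')-\zeta(t')|\le C_H\eps\sqrt\rho$, where
$\zeta(t')=e^{i\omega(t'-t)}z(t)$. Inserting these estimates into \eqref{zeq}, we
get
\begin{align*}
\rho'(t')={}&l_k\rho^{k+1}
+2\Re\big(\bar\zeta\,RB(Q\zeta+\tfrac12r_*,r_*)\big)\\
&+O\big(C_H\rho\,(\delta'\Delta+\eps N+h/t)\big)+o(\rho^{k+1}).
\end{align*}
In particular $|\rho'(t')|\le C_H\rho N$. The mean of the second term over
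$[t-T,t]$ is $\rho\beta(r_*)=\rho\,(\beta(S(t)x_0)+c\cM)$. So \eqref{Theta}
follows on taking first $\delta'$ and then $\eps_1$ small.
\end{proof}

The constant $l_*$ comes from a scalar equation for the Marchaud derivative
\[
\mathbf D^\alpha v(t)=\frac{\alpha}{\Gamma(1-\alpha)}
\int_0^\infty\frac{v(t)-v(t-s)}{s^{1+\alpha}}\,ds .
\]

\begin{lemma}\label{scalar}
Let $c>0$, and let $\Psi_a(\rho,s)=(\rho^{-\kappa}+as)^{-1/\kappa}$ for $\rho>0$
and $a,s\ge0$.
\begin{itemize}
\item[(i)] We have
\[
\alpha\int_0^\infty\frac{\rho-\Psi_a(\rho,s)}{s^{1+\alpha}}\,ds
=a^\alpha\rho^\kappa,\qquad
l_*=\max_{a\ge0}\Big(\frac{ca^\alpha}{\Gamma(1-\alpha)}-\frac a\kappa\Big).
\]
The maximum is attained at $a_*=(\alpha c/\Gamma(2-\alpha))^\kappa$.
\item[(ii)] Let $v\in C^1(-\infty,0]$ be Lipschitz, with $0<v\le v(0)$, and let
$l<0$. If $v'=v\,(lv^\kappa+c\mathbf D^\alpha v)$, then $l+l_*\ge0$.
\end{itemize}
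\end{lemma}

\begin{proof}
(i) Since $1+\kappa\alpha=\kappa$, scaling reduces the first identity to
$a=\rho=1$. Integration by parts then turns its left side into
$(1-\alpha)\int_0^\infty(1+s)^{\alpha-2}s^{-\alpha}ds=1$. The maximum is found by
differentiation.

(ii) For $\theta\ge0$ let $a_\theta=\sup\kappa v'(v+\theta)^{-1-\kappa}$. This
number is nonnegative because $v'(0)\ge0$, and it is finite for $\theta>0$.
Whenever it is finite, integration gives
$v(t-s)+\theta\ge\Psi_{a_\theta}(v(t)+\theta,s)$, and so by (i)
\begin{equation}\label{marchaud}
\mathbf D^\alpha v\le a_\theta^\alpha(v+\theta)^\kappa/\Gamma(1-\alpha).
\end{equation}
As $l<0$, the equation yields
$a_\theta/\kappa\le ca_\theta^\alpha/\Gamma(1-\alpha)$ for $\theta>0$. Thus
$a_\theta$ stays bounded as $\theta\to0$, and $a_0$ is finite. Using
\eqref{marchaud} with $\theta=0$ we get
$a_0/\kappa\le l+ca_0^\alpha/\Gamma(1-\alpha)$. Hence $l+l_*\ge0$ by (i).
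\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Here $x=Sx_0+K*f(x)$, and $|Sx_0|\le C_1h$ for some $C_1\geq1$. As long as
$|x|\le2C_1h$, \eqref{w} gives $|x|\le(C_1+o(1))h$ as $x_0\to0$. So the bound
$|x|\le2C_1h$ persists for all time.

(ii) By Rosier's theorem \cite{Rosier}, an asymptotically stable homogeneous
field $G$ has a positive definite Lyapunov function $V\in C^1$ that is
homogeneous of degree $2$ and satisfies $DV\,G<0$ away from $0$. Since $G$
commutes with the torus $\overline{\{e^{t\Lambda}:t\in\R\}}$, we may average $V$
over this torus. By Kronecker's theorem and Definition~\ref{nf}, the field
$i\Omega z$ is tangent to its orbits. Hence, for some $c_1>0$,
\[
DV\,i\Omega z=0,\qquad DV\,G\le-c_1V^{(m+1)/2},\qquad |DV|\le C|z| .
\]
Let $M$ be a large constant and put
\[
\tau=(M|x_0|)^{-1/\alpha},\qquad\sigma(t)=(\tau+t)^{-\alpha/(m-1)} .
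\]
For small $x_0$ we have $\tau\ge1$, and so $h\le\sigma^{m-1}/M$. Below, $C$ is
independent of $M$, and $o(1)$ refers to $x_0\to0$, uniformly in $t$. We claim
that
\begin{equation}\label{boot}
|x|<\eps_0,\qquad |r|<\sigma^{m-1},\qquad V(z)<\sigma^2
\end{equation}
for all $t\ge0$. This gives $|x|\le C\sigma$ and proves the theorem.

The inequalities hold at $t=0$ if $M$ is large and $x_0$ is small. Suppose that
they first fail at time $t$. On $[0,t]$ we have $|x|\le C\sigma$, so the first
one does not fail, and we can take $\eps=C\sigma(0)=o(1)$. Also
$U\le C\sigma^{m-1}$ and $|b(z)|\le C\sigma^2$. Since $b$ has frequency $0$,
\eqref{crude} gives $|(b(z))'|\le C\sigma^{m+1}$. For $s\le(\tau+t)/2$ it follows
that
\[
|b(z(t-s))-b(z(t))|\le C\sigma(t)^2\min\big(1,s\sigma(t)^{m-1}\big)
+C|x_0|^2\mathbf 1_{\{s>t\}},
\]
where the last term accounts for the jump at time $0$. For larger $s$ the left
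side is at most $C\sigma(0)^2$. By \eqref{w} and \eqref{threshold}, at time $t$,
\[
|\cE|\le C\big(\sigma^{2+\alpha(m-1)}+|x_0|h+\sigma(0)^2\sigma^{m-1}\big)
=o(1)\,\sigma^{m-1}.
\]
Now \eqref{req} and \eqref{w} give $|r|\le(C/M+o(1))\sigma^{m-1}$, so the second
inequality does not fail either. Therefore $V(z)=\sigma^2$ at time $t$. By
\eqref{zeq} and the bound $|(\sigma^2)'|\le\tau^{\alpha-1}\sigma^{m+1}$,
\[
\big(V(z)-\sigma^2\big)'\le\big(-c_1+C/M+o(1)\big)\sigma^{m+1}<0
\]
at that time. This is impossible at a first failure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, stability]
Let $\ell<0$; then $l_k<0$. If $k<\kappa$, Theorem~\ref{thmA} applies with
$m=2k+1$. There remain the case $c<0$ and the case $k=\kappa$, $c>0$. Suppose
that the trivial solution is not asymptotically stable, and fix $\delta>0$. All
solutions below are taken so small that Proposition~\ref{key} applies with this
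$\delta$ and $H=1$.

If the trivial solution is unstable, fix any sufficiently small $\sigma>0$. By
\eqref{size} there are solutions with $x_0\to0$ whose functions $\rho_j$ reach
the value $\sigma$, for the first time at $t_j$, and $|x|\le C\sqrt\sigma$ on
$[0,t_j]$. Necessarily $t_j\to\infty$.

If the trivial solution is stable, there are arbitrarily small solutions that do
not tend to $0$. For such a solution $\sigma:=\limsup\rho>0$, because $\rho\to0$
would imply $N\to0$ and $r\to0$. In this case let $\rho_j=\rho$ and choose
$t_j\to\infty$ with $\rho(t_j)\to\sigma$.

In both situations the functions $\rho_j(t_j+\cdot)$ are uniformly Lipschitz on
$[-t_j,0]$. A subsequence converges locally uniformly to a function
\[
u:(-\infty,0]\to[0,\sigma],\qquad u(0)=\sigma .
\]
Define $\cM_u,\Delta_u,N_u,\Theta_u$ as before, with $u$ in place of $\rho$ and
$h=0$. Then $N_u\le C\sigma$. By dominated convergence and
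Proposition~\ref{key}, $u$ has Lipschitz constant at most $C\sigma\sup N_u$, and
\begin{equation}\label{limit}
|\Theta_u-l_ku^k-c\cM_u|\le\delta N_u\qquad\text{wherever }N_u<\sqrt u .
\end{equation}
Such a function $u$ exists with $\delta$ and $\sigma$ as small as we like.

\emph{Case 1: $c<0$.} At $t=0$ we have $\Theta_u\ge0$ and $\cM_u=\Delta_u$. So
\eqref{limit} gives $0\le(l_k+\delta)\sigma^k+(c+\delta)\Delta_u(0)$, which is
false for small $\delta$.

\emph{Case 2: $k=\kappa$ and $c>0$.} Let $\bar N=\sup N_u$. The Lipschitz bound
and \eqref{w} give $\bar N\le\sigma^k+C\sigma\bar N^\alpha$, hence
$\bar N\le C\sigma^k$. The functions $v_\sigma(t)=u(\sigma^{-k}t)/\sigma$ are
therefore uniformly Lipschitz. Along a sequence with $\delta,\sigma\to0$ they
converge locally uniformly to a Lipschitz function $v$ with $0\le v\le v(0)=1$.

Since $k(1-\alpha)=1$, dominated convergence gives
$\sigma^{-k}\cM_u(\sigma^{-k}t)\to\mathbf D^\alpha v(t)$. The quotients
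$(v_\sigma(t)-v_\sigma(t-T\sigma^k))/(T\sigma^k)$ are bounded and tend to $v'$ in
the sense of distributions. By \eqref{limit} they converge pointwise on $\{v>0\}$
to the continuous function $v(l_kv^\kappa+c\mathbf D^\alpha v)$, which thus
equals $v'$ there. As $\mathbf D^\alpha v$ is bounded, so is $v'/v$, and $v$ never
vanishes. Lemma~\ref{scalar}(ii) gives $l_k+l_*\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, instability]
Let $\ell>0$ and suppose that the trivial solution is stable. Fix a unit vector
$\xi\in\R^d$ with $p\xi\ne0$, such that $\beta(A^{-1}\xi)<0$ if $\beta\ne0$. Take
$x_0=\eta\xi$ with $\eta>0$. Then $\rho(0)$ is comparable to $\eta^2$, and
$\sup|x|\to0$ as $\eta\to0$. We shall choose first $\delta$ small, then $t_0$
large, and finally $\eta$ small; $o(\cdot)$ refers to $\eta\to0$.

Put $\bar\rho(t)=\max_{[0,t]}\rho$ and $J=(w*\rho)/\int_0^\infty w$. By
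\eqref{size} we may use $\eps=C\sqrt{\bar\rho(t)}$ on $[0,t]$.
Proposition~\ref{key}(i) then gives
\begin{equation}\label{slow}
|\rho'|\le C\bar\rho^{\,3/2},\qquad
|\rho-\rho(0)|\le C_L\eta^3\ \text{ on }[0,L].
\end{equation}
Since $\Delta\le C(\rho+J)$, there is a fixed $H$ such that $N\le H\sqrt\rho$
whenever
\begin{equation}\label{adm}
\rho\ge\rho(0)/2\quad\text{and}\quad J\le10\rho .
\end{equation}
Note that \eqref{adm} holds if $\rho\ge\bar\rho/2$. Thus \eqref{Theta} is valid at
all times $t\ge t_0$ at which \eqref{adm} holds. If $\beta\neq0$, then
Proposition~\ref{kernels}(i) gives $\beta(Sx_0)\ge2c_0h$ for $t\ge t_0$, with a
fixed $c_0>0$. In that case \eqref{Theta} implies
\begin{equation}\label{lower}
\Theta\ge(l_k-\delta)\rho^k+c\cM-\delta\Delta+c_0h .
\end{equation}
This applies in particular when $c\neq0$.

\emph{Case 1: $k<\kappa$.} Here $l_k>0$. Choose $\gamma\in(1,1+\alpha)$ with
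$k(1-\alpha/\gamma)<1$. Let $h_0=h$ if $\beta\ne0$ and $h_0=0$ otherwise, and put
$g=\bar\rho^{\,k}+h_0+(1+t)^{-\gamma}$. We claim that
\[
\rho>\bar\rho/2\quad\text{and}\quad\Delta<\delta g\qquad\text{for all }t\geq0 .
\]
By \eqref{slow} this holds on $[0,4t_0]$. Suppose that it first fails at time
$t$. At times $t'\in[t_0,t]$ we have
$\eps h\le C\rho\int_{t'}^\infty w\le C\Delta$ and $h/t'\le C\eta g$. So
\eqref{Theta} reads $\Theta=l_k\rho^k+\beta(Sx_0)+O(\delta g)$, and for small
$\delta$
\begin{equation}\label{two}
\Theta(t')\ge\tfrac12l_k\rho(t')^k-(1+t')^{-\gamma},\qquad
|\Theta(t')|\le Cg(t').
\end{equation}
Iterate the first bound in steps of length $T$, and use \eqref{slow} on $[0,t_0]$
and $[t-T,t]$. Since $\gamma>1$ and $t_0$ is large, we get
$\bar\rho(t)\le\frac32\rho(t)$. The second bound and the estimate of $\rho'$ in
Proposition~\ref{key}(ii) give
\[
|\rho(t)-\rho(t-s)|\le C\rho(t)\big(sg(t)+N(t)\big)\qquad\text{for }s\le t/2 .
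\]
The left side is at most $2\rho(t)$ for every $s$, and $N\le2g+h$. Hence, at time
$t$,
\[
\Delta\le C\rho\,(g^\alpha+N+t^{-\alpha})\le C\rho\,g^{\alpha/\gamma}
\le C\rho^{1-k(1-\alpha/\gamma)}g<\delta g .
\]
This proves the claim. Now $\rho\ge\rho(0)/2$, so by \eqref{two} $\Theta$ exceeds
a positive constant for large times. Then $\rho$ is unbounded, a contradiction.

\emph{Case 2: $c<0$.} Again $l_k>0$. Take $\delta\le\min(l_k/2,|c|/3)$ and let
$\Delta_+(t)=\int_0^\infty w(s)(\rho(t)-\rho(t-s))_+ds$. Under \eqref{adm},
inequality \eqref{lower} yields
\begin{equation}\label{minpr}
\Theta\ge\tfrac12l_k\rho^k-2|c|\Delta_++c_0h .
\end{equation}
It also yields $\Theta>0$ wherever $J\ge2\rho$, because
$\cM=(\rho-J)\int w$ and $\Delta\le(\rho+J)\int w$.

On $[0,t_0]$ we have $\rho>\rho(0)/2$ and $J<2\rho$. Suppose that equality first
occurs in \eqref{adm} at time $t>t_0$. If $\rho(t)=\rho(0)/2$, only $s>t$
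contributes to $\Delta_+(t)$, so $\Delta_+(t)\le C\eta h(t)$. Then \eqref{minpr}
gives $\rho(t-T)<\rho(0)/2$, which is impossible. If $J(t)=10\rho(t)$, let
$t_1\in(t_0,t)$ be the last time with $J=2\rho$. On $[t_1,t]$ we have $\Theta>0$,
and therefore $\rho\le\max_{[t-T,t]}\rho\le2\rho(t)$ there, by
Proposition~\ref{key}(ii). As $w$ is decreasing,
\[
J(t)\le J(t_1)+2\rho(t)\le6\rho(t),
\]
which is again impossible.

So \eqref{adm} holds for all time and $\rho_-:=\liminf\rho>0$. Choose
$t_j\to\infty$ with $\rho(t_j)\to\rho_-$. Then $\Delta_+(t_j)\to0$ by dominated
convergence, and \eqref{minpr} gives $\limsup\rho(t_j-T)<\rho_-$, a
contradiction.

\emph{Case 3: $k\ge\kappa$ and $c>0$.} With $a_*$ from Lemma~\ref{scalar}, we
claim that
\begin{equation}\label{blow}
\rho(t)>0\quad\text{and}\quad
\rho(t)^{-\kappa}<\rho(t-T)^{-\kappa}-a_*T\qquad\text{for all }t\ge t_0 .
\end{equation}
This is the desired contradiction, since $\rho^{-\kappa}$ cannot become negative.
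Suppose that $t\ge t_0$ is the first time at which \eqref{blow} fails. Its
validity on $[t_0,t)$ and \eqref{slow} give $\rho(t)\ge\bar\rho(t)/2>0$, so
\eqref{lower} holds at $t$. Quantities without argument are now evaluated at $t$.

Write $\Psi=\Psi_{a_*}$, and note that $0\le\partial_\rho\Psi\le1$ and
$|\partial_s\Psi|\le C\rho^{1+\kappa}$. If $t-s\ge t_0-T$, move from $t-s$ into
$[t-T,t)$ in steps of length $T$ using \eqref{blow}, and then apply
\eqref{window}. If $0\le t-s<t_0-T$, first replace $t-s$ by $t_0-T$ using
\eqref{slow}. This gives
\[
\rho(t-s)\le\Psi(\rho,s)+C_{t_0}\eps^2(N+\rho^\kappa)
+C_{t_0}\eta^3\mathbf 1_{\{t-t_0\le s\le t\}} ,
\]
which holds trivially for $s>t$ as well. The integral of the two error terms
against $w$ is $o(N+\rho^\kappa)$. For $2\delta<c$ the function
$y\mapsto cy-2\delta|y|$ is increasing and Lipschitz. Hence
\begin{align*}
c\cM-2\delta\Delta&\ge(c-2\delta)\int_0^\infty
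w(s)\big(\rho-\Psi(\rho,s)\big)ds-o(N+\rho^\kappa)\\
&=(c-2\delta)\frac{a_*^\alpha\rho^\kappa}{\Gamma(1-\alpha)}-o(N+\rho^\kappa).
\end{align*}
The last step uses Lemma~\ref{scalar}(i); the range $s\le1$, where $w$ differs
from the Marchaud kernel, contributes only $O(\rho^{1+\kappa})$. We insert this
into \eqref{lower} and absorb $o(N)$ into $\delta\rho^k+\delta\Delta+c_0h$:
\[
\Theta\ge(l_k-2\delta)\rho^k
+(c-3\delta)\frac{a_*^\alpha\rho^\kappa}{\Gamma(1-\alpha)}
\ge\Big(\frac{a_*}\kappa+\ell-C\delta-o(1)\Big)\rho^\kappa
>\frac{a_*}{\kappa}\rho^\kappa .
\]
Thus $\rho(t-T)<\rho\,(1-a_*T\rho^\kappa/\kappa)$. Since
$(1-y)^{-\kappa}\ge1+\kappa y$ for $0\le y<1$, inequality \eqref{blow} holds at
$t$ after all. This proves the claim and the theorem.
\end{proof}

\begin{remark}[Relation to earlier work]\label{discussion}
The closest results are those of \cite{CDST16,CDST17,CTT} quoted in the
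introduction; see \cite{DHTT} for linearized stability of multi-order systems.
Two other approaches are natural for critical cases.
\begin{itemize}
\item \emph{Center manifolds.} A fractional center manifold reduction was
proposed in \cite{MaLi}. However, Caputo systems need not generate a dynamical
system on $\R^d$ \cite{CongTuan}, and the existence of invariant manifolds has
been disputed \cite{BhalekarPatil}. The theory for Volterra equations in
\cite{DiekmannVanGils} does not cover algebraically decaying kernels. Our proofs
use no invariant manifold.
\item \emph{Lyapunov functions.} Rigorous fractional versions of the direct
method are given in \cite{TuanTrinh,CTT,ShiZhou}. The test by a convex function
that decreases along $Ax+f(x)$ cannot apply when $n\ge1$: critical eigenvalues
have positive real part, so $x'=Ax+f(x)$ is unstable.
\end{itemize}
Several ingredients are classical. The contour integrals in
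Proposition~\ref{kernels} follow \cite{Podlubny,CDST16}. Equation \eqref{hb}
combines normal form theory \cite{Kuznetsov} with harmonic balance
\cite{MeesChua} for the Liouville--Weyl derivative, the setting in which periodic
solutions of fractional equations are studied in \cite{Haacker}. The use of a
homogeneous amplitude system for several critical pairs goes back to Molchanov
\cite{Molchanov}. Passing to a limit solution on $(-\infty,0]$ and rescaling it
is a standard device for parabolic equations.
\end{remark}

\begin{remark}[Cases not covered]\label{open}
Condition \eqref{threshold} was used only to bound $\cE$. It can therefore be
dropped when $b=0$, for instance when $n=1$ and $f$ is odd. We do not treat zero
eigenvalues or critical Jordan blocks, and for $n\ge2$ we prove no instability
result. For $n=1$, Theorem~\ref{thmB} says nothing when $\ell=0$, or when $c=0$
and $k\ge\kappa$.
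\end{remark}

\section{Applications}
We first identify $\R^2$ with $\C$ and consider
\begin{equation}\label{planar}
\CD u=\lambda u+|u|^2,\qquad\lambda=e^{i\alpha\pi/2}.
\end{equation}

\begin{lemma}\label{example}
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$, equation \eqref{planar} has $l_1=0$ and
$l_2<0$. Its trivial solution is asymptotically stable for $\alpha\ge\frac12$ and
unstable for $\alpha<\frac12$.
\item[(ii)] For every $\alpha\in(0,1)$ and every integer $k\ge\kappa$ there is a
planar polynomial system with $l_1=\dots=l_{k-1}=0$ and $l_k<0$ whose trivial
solution is unstable.
\end{itemize}
Consequently \eqref{threshold} is sharp for every odd $m\geq3$, and the first
nonzero coefficient $l_k$ decides stability for all systems if and only if
$k<\kappa$.
\end{lemma}

\begin{proof}
(i) Here $\omega=1$, $\mu=-i\alpha\lambda$, and we take $P$ and $Q$ to be the
identity of $\C$. Let $s=\sin\frac{\alpha\pi}2$. We have $B(q,\bar q)=1\in\C$ and
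$pB(q,v)=\bar v$, so $c=-2\Re(\lambda^2/\mu)=2s/\alpha>0$.

Write $u=pX=\sum u_\nu$ with $u_1=z$. The frequencies $0$, $-1$ and $2$ in
\eqref{hb} give, in this order and up to degree four,
\[
u_0=-\bar\lambda(\rho+\rho^2),\qquad
u_{-1}=\frac{\bar\lambda\rho\bar z}{2is},\qquad
u_2=\frac{i\rho z^2}{2s(2^\alpha-1)} .
\]
All other $u_\nu$ with $\nu\ne1$ are $O(|z|^4)$. Up to degree five, the equation
of frequency $1$ is
\begin{align*}
\lambda(\Omega^\alpha-1)z+\mu G
&=z\overline{u_0}+u_0\overline{u_{-1}}+u_2\bar z\\
&=-\lambda(\rho+\rho^2)z+\frac{i}{2s}\,\frac{2-2^\alpha}{2^\alpha-1}\,\rho^2z .
\end{align*}
Dividing by $\lambda z$ and taking imaginary parts, we find
\[
l_1=0,\qquad
l_2=-\frac1\alpha\,\frac{2-2^\alpha}{2^\alpha-1}\cot\frac{\alpha\pi}2<0 .
\]
Apply Theorem~\ref{thmB} with $k=2$. For $\alpha>\frac12$ we have $\ell=l_2<0$,
and for $\alpha<\frac12$ we have $\ell=l_*>0$. For $\alpha=\frac12$,
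\[
\ell=l_2+\frac{c^2}{2\pi}=-2\sqrt2+\frac4\pi<0 .
\]

(ii) Adding $\frac12\theta\mu|u|^{2j}u$ with $\theta\in\R$ to the right-hand side
increases $l_j$ by $\theta$. It changes neither $c$ nor the earlier coefficients.
Doing this for $j=2,\dots,k$, we arrange $l_2=\dots=l_{k-1}=0$ and $l_k=-l_*/2$.
Then $\ell>0$, although $z'=\frac12l_k|z|^{2k}z$ is asymptotically stable.
\end{proof}

Finally we make Theorem~\ref{thmA} explicit for $n$ critical pairs without low
order resonances. Let $f\in C^3$, and suppose that $a\cdot\omega\ne0$ for all
$a\in\Z^n$ with $0<\sum|a_j|\le4$. Put $H_\nu=((i\nu)^\alpha-A)^{-1}$ and
\begin{align*}
g_{jl}=\frac{p_j}{(1+\delta_{jl})\mu_j}\Big[&D^3f(0)(q_j,q_l,\bar q_l)
+B\big(q_j,H_0B(q_l,\bar q_l)\big)\\
&+B\big(q_l,H_{\omega_j-\omega_l}B(q_j,\bar q_l)\big)
+B\big(\bar q_l,H_{\omega_j+\omega_l}B(q_j,q_l)\big)\Big].
\end{align*}

\begin{lemma}
Suppose that the origin is asymptotically stable for the Lotka--Volterra system
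$\rho_j'=2\rho_j\sum_l(\Re g_{jl})\rho_l$ on $[0,\infty)^n$. Then the trivial
solution of \eqref{eq} is asymptotically stable, and solutions with small $x_0$
are $O(t^{-\alpha/2})$.
\end{lemma}

\begin{proof}
Take $\Omega\equiv\omega$. The quadratic part of $X$ is
$\frac12\sum_\nu H_\nu B(Qz,Qz)_\nu$. The only cubic monomials of frequency
$\omega_j$ are $z_j|z_l|^2$, and comparing their coefficients in \eqref{hb} gives
$G_j=z_j\sum_lg_{jl}|z_l|^2$. Along $z'=G(z)$ the quantities $\rho_j=|z_j|^2$
solve the Lotka--Volterra system. Since \eqref{threshold} always holds for $m=3$,
Theorem~\ref{thmA} applies.
\end{proof}

\end{document}
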